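\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\IF}{\mathfrak{F}_X}
\newcommand{\IFint}{\mathfrak{F}_X^{\circ}}
\newcommand{\IFz}{\mathfrak{F}_{X_0}}
\newcommand{\IFintz}{\mathfrak{F}_{X_0}^{\circ}}
\newcommand{\mX}{\mathfrak{m}_X}
\newcommand{\Lbf}{\hat L^{\mathrm{bf}}}
\newcommand{\Xb}{X^2_{\mathrm b}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Geometric focusing and convexity]{Geometric focusing and dispersive estimates for the Schr\"odinger equation: a proof by convexity}
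\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jia and Zhang that bounds the Schr\"odinger kernel on metric cones and non-trapping asymptotically conic manifolds by the multiplicity of conjugate points. In Cartesian fibre variables, their admissible condition makes the phase at the ends of geodesics uniformly convex, so that one elementary estimate replaces the degenerate stationary phase analysis. On cones we need no Legendre distributions. The assertions for cones and for admissible manifolds are proved as stated. The assertion for non-admissible manifolds needs a correction: we prove a corrected estimate, and show that the original one fails in every dimension $n\ge6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The setup}

The decay of a Schr\"odinger wave on a curved space depends on how geodesics spread, and the Euclidean kernel bound $|t|^{-n/2}$ breaks down where they refocus \cite{HW05}. Jia and Zhang \cite{JZ} have recently quantified this for spaces with conic ends. The purpose of this paper is to give a short proof of their main theorem \cite[Theorem~1.1]{JZ}, under the same hypotheses.

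Let $n\ge3$ and let $(Y,\mathfrak h_0)$ be a closed Riemannian manifold of dimension $n-1$. The \emph{exact cone} is $X_0=(0,\infty)_r\times Y$ with the metric $g_0=dr^2+r^2\mathfrak h_0$. On it, $P$ denotes the Friedrichs extension of $\Delta_{g_0}+r^{-2}V_0$, where $V_0\in C^\infty(Y;\R)$.

An \emph{asymptotically conic manifold} is a compact manifold $X$ with boundary $Y$, a boundary defining function $x=1/r$, and a metric on the interior which near $Y$ has the form
\[
g=dr^2+r^2\mathfrak h(x),
\]
where $\mathfrak h(x)$ is a smooth family of metrics on $Y$ and $\mathfrak h(0)=\mathfrak h_0$. Every scattering metric can be put in this form \cite{JSB}. Here $P=\Delta_g+V$ with $V\in x^2C^\infty(X;\R)$, and $V_0=(x^{-2}V)|_Y$. We always assume that $g$ is non-trapping and that $P$ has neither a non-positive eigenvalue nor a zero-resonance.

In both settings we assume that the least eigenvalue $\nu_0^2$ of $P_Y=\Delta_{\mathfrak h_0}+(n-2)^2/4+V_0$ satisfies
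\begin{equation}\label{eq:nu0}
\nu_0\ge (n-2)/2.
\end{equation}
We write $z=(r,y)$ and $\la z\ra=(1+r^2)^{1/2}$. Primes refer to the second variable of a kernel.

\subsection{The focusing indices and main results}\label{subsec:main}

On the cone, $\IFintz$ is the largest multiplicity of a conjugate pair along a geodesic of $Y$ of length $<\pi$, and $\IFz$ is the same number for length $\le\pi$. The cone is \emph{admissible} if the multiplicity at length exactly $\pi$ is a locally constant function on $S^*Y$.

On $X$, let $L$ be the manifold of geodesic segments, with endpoints $z,z'$ and signed length $\tau$. Hassell and Wunsch \cite[Sections~6 and~11]{HW} compactify it to a manifold with corners $\hat L$, called $\hat L^{\mathrm{bf},\#}$ in \cite{JZ}. The endpoint map extends to a smooth map
\[
\Pi:\hat L\to\Xb=[X\times X;Y\times Y].
\]
Two boundary faces of $\hat L$ lie over $r=r'=\infty$. The face $\Lbf$ consists of geodesic segments of the cone, modulo dilation. On the \emph{end face} $\E$, the points $z,z'$ are the opposite ends of a complete geodesic. We call $\E\cap\Lbf$ the \emph{corner}, and write $\Delta$ for the closure of $\{\tau=0\}$. Coordinates are given in Section~\ref{subsec:phases}.

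Let $m(q)$ be the corank of $d\Pi$ at $q\in\hat L$. At the corner we count it as is done in \cite[after Proposition~3.6]{JZ}, namely as one more than the corank of $\Pi|_{\Lbf}$; see also Remark~\ref{rem:corner}. On $\E$ this number has a simple meaning. It is the corank of $\partial y'/\partial\xi$ for the classical scattering map $(y,\xi)\mapsto(y',\xi')$ on $T^*Y$, which at the corner is the geodesic flow of $Y$ at time $\pi$. We always have $m\le n-1$. The indices of \cite[Section~3.5]{JZ} are
\[
\IFint=\max_{\hat L\setminus(\Delta\cup\E)}m,\qquad
\IF=\max(\IFint,\mX-1),\qquad\text{where }\ \mX=\max_{\E}m .
\]
The manifold $X$ is \emph{admissible} if $m$ is locally constant on $\E$.

These are the definitions of \cite{JZ} in geometric form. There the indices of the cone are coranks of $\Pi|_{\Lbf}$, which off $\Delta$ is the map $(r'/r,y,u)\mapsto(r'/r,y,\exp_yu)$, $|u|\le\pi$. For admissibility see Section~\ref{subsec:adapted}.

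We are concerned with the estimate
\begin{equation}\label{eq:main}
|e^{itP}(z,z')|\lesssim|t|^{-n/2}\big(1+\Theta^{k/2}\big),\qquad
\Theta=\frac{\la z\ra\la z'\ra}{|t|},\qquad t\ne0 .
\end{equation}

\begin{theorem}[Estimate for the Schr\"odinger propagator]\label{thm:main}
Under the assumptions above, the following hold.
\begin{enumerate}
\item[(i)] On $X_0$, \eqref{eq:main} holds with $k=\IFz$, and with $k=\IFintz$ if $X_0$ is admissible.
\item[(ii)] If $X$ is admissible, \eqref{eq:main} holds with $k=\IFint$, and hence with $k=\IF$.
\item[(iii)] On every $X$, \eqref{eq:main} holds with $k=\max(\IFint,\mX)$, and moreover
\begin{equation}\label{eq:refined}
|e^{itP}(z,z')|\lesssim|t|^{-n/2}\Big(1+\Theta^{\IF/2}+\min(\la z\ra,\la z'\ra)^{-(n+\IF)/3}\,\Theta^{(\IF+1)/2}\Big).
\end{equation}
The last term can be omitted if $\IFint=0$.
\end{enumerate}
\end{theorem}

Since $1+ab\le(1+a)(1+b)$, each instance of \eqref{eq:main} gives the weighted dispersive estimate in the form of \cite[Theorem~1.2]{JZ}:
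\[
\big\|(1+\la z\ra|t|^{-1/2})^{-k/2}e^{itP}u_0\big\|_{L^\infty}\lesssim|t|^{-n/2}\big\|(1+\la z\ra|t|^{-1/2})^{k/2}u_0\big\|_{L^1}.
\]
For the unit sphere $Y=\mathbb S^{n-1}$, part (i) is the lossless estimate on $\R^n$ with a potential $r^{-2}V_0(y)$.

Parts (i) and (ii) are exactly as in \cite[Theorem~1.1]{JZ}. The remaining assertion of that theorem is \eqref{eq:main} with $k=\IF$ on every $X$. Theorem~\ref{thm:main} proves it unless $X$ is non-admissible and $0<\IFint<\mX$. In that case we obtain it only with the extra term in \eqref{eq:refined}. Some correction is unavoidable, because the assertion is false as printed.

\begin{theorem}\label{thm:counter}
For every $n\ge6$ there is a smooth non-trapping metric on $\R^n$, Euclidean outside a ball, with $\IF=n-2$ and $\mX=n-1$, such that \eqref{eq:main} fails for $P=\Delta_g$ and every $k<n-1$.
\end{theorem}

For these metrics the exponent in (iii) is therefore optimal. We do not know whether such examples exist for $3\le n\le5$. The companion estimates \cite[Theorems~1.3--1.5]{JZ}, for Sobolev data and for waves, are not treated here.

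\subsection{Strategy of the proof}

Away from $\Delta$ and $\E$, a phase with $m$ fibre variables costs $\Theta^{m/2}$ by the triangle inequality. The problem is to do better at $\E$. There the phase is usually written in polar variables $(s,v)$, in which its Hessian degenerates as $s\to0$. We use instead the Cartesian variable $w=s(v,1)$, and argue in three steps.
\begin{enumerate}
\item By the Hamilton--Jacobi equation, the phase $\Psi$ is the generating function of the scattering map plus, to leading order, a kinetic energy. In the admissible case the first is affine in $w$ and the second is a positive definite quadratic. So $\Psi$ is convex.
\item We integrate in the spectral parameter first, by completing the square. This replaces $\Psi$ by $\Psi^2/4t$, and the square of a positive convex function is convex.
\item A uniformly convex phase gives the full stationary phase decay, even if phase and amplitude have a conic singularity at $w=0$. The critical point never has to be located.
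\end{enumerate}

On $X$ we start from the same published description of the spectral measure as \cite{JZ}, due to Guillarmou--Hassell--Sikora \cite{GHS} and Hassell--Wunsch \cite{HW}. The three steps replace the microlocal partitions of unity, the study of critical points at fixed $s$, the comparison of phases with distance functions, and the nested decompositions of \cite[Sections~4--7]{JZ}.

On the cone we do not need the spectral measure. Schl\"afli's formula expresses the kernel as a smoothly truncated integral of the half-wave group of $Y$, and the same convexity appears. No estimate or lemma of \cite{JZ} is used in either setting.

\subsection{Literature review}

The Bessel function calculus on cones goes back to Cheeger--Taylor \cite{CT}. Dispersive estimates were obtained from it by Ford \cite{Ford} on flat cones, by Fanelli--Felli--Fontelos--Primo \cite{FFFP} for inverse square potentials in $\R^3$, and by Taira \cite{Taira} on cones over round spheres.

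Closest to Section~\ref{sec:cone} is the earlier paper of Jia--Zhang \cite{JZ1}, which combines this calculus with the wave group of $Y$ when the conjugate radius exceeds $\pi$. The integral formula used there has a diffractive term, whose singularity must be cancelled. We use a contour that turns away from the critical points, so that the corresponding term is negligible.

Legendre distributions with conic points are due to Melrose--Zworski \cite{MZ} and were developed in \cite{HV,HW,GHS}. Hassell--Zhang \cite{HZ} derived dispersive estimates from them microlocally near the diagonal. The idea of counting fibre variables, the admissible condition, and a first order expansion of the flow at $\E$ that corresponds to our Hessian computation all come from \cite{JZ}. Stationary phase bounds based on the gradient map, as in Proposition~\ref{prop:convex}, appear in Alazard--Burq--Zuily \cite{ABZ} and, in polar variables, in \cite[Appendix~B]{JZ}. The perturbation of the Jacobi equation in Appendix~\ref{app} is of the kind used by Klingenberg--Takens \cite{KT}.

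\subsection{Organization of the paper}

Section~\ref{sec:tools} contains two elementary tools, and Section~\ref{sec:cone} proves Theorem~\ref{thm:main}(i). We recall the spectral measure on $X$ in Section~\ref{sec:measure}, prove convexity in Section~\ref{sec:hessian}, and deduce parts (ii) and (iii) in Section~\ref{sec:X}. Appendix~\ref{app} proves Theorem~\ref{thm:counter} and is not needed for Theorem~\ref{thm:main}.

\section{Analytic and symplectic tools}\label{sec:tools}

In this section we collect the facts common to both settings.

\subsection{Oscillatory integrals with convex phase}

We use van der Corput's lemma \cite[VIII.1.2]{Stein} in the following form. If $|\phi''|\ge c$ on an interval and $b$ is compactly supported in it, then
\begin{equation}\label{eq:vdc}
\Big|\int e^{i\omega\phi}b\,du\Big|\lesssim(c\omega)^{-1/2}\|b'\|_{L^1},\qquad\omega>0 .
\end{equation}

\begin{proposition}\label{prop:convex}
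Let $\Omega\subset\R^m$ be open and convex, $m\ge1$, let $\phi\in C^\infty(\Omega;\R)$ and $a\in C_c^\infty(\Omega)$, and put $\mathcal I=\int e^{\pm i\omega\phi}a\,dw$ for $\omega>0$.
\begin{enumerate}
\item[(a)] If $\phi''\ge c\,\mathrm{Id}$ and $|\partial^\alpha\phi''|+|\partial^\alpha a|\le C_\alpha|w|^{-|\alpha|}$ for all $\alpha$, then $|\mathcal I|\lesssim\omega^{-m/2}$.
\item[(b)] If $\Omega$ lies in the unit ball, $\phi''(w,w)\ge c|w|^2$, and $|a|+|w||\nabla a|\le C|w|^{(n-1-m)/2}$, then $|\mathcal I|\lesssim\omega^{-1/2}$.
\end{enumerate}
The bounds depend only on $m$, $n$ and the constants in the hypotheses.
\end{proposition}

\begin{proof}
(a) Put $\delta=\omega^{-1/2}$ and $\ell(w)=\min(|w|,|\nabla\phi(w)|)$. Convexity gives $|\nabla\phi(w)-\nabla\phi(\tilde w)|\ge c|w-\tilde w|$, so that
\begin{equation}\label{eq:sublevel}
|\{w\in\Omega:\ell(w)\le R\}|\lesssim R^m,\qquad R>0 .
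\end{equation}
Let $\chi$ be smooth, zero on the unit ball and one outside its double, and set $b=\chi(w/\delta)\chi(\nabla\phi/\delta)a$. By \eqref{eq:sublevel}, $a-b$ contributes $O(\delta^m)$.

On $\supp b$ we have $\ell\ge\delta$, and $\ell\le2\delta$ wherever a cutoff is differentiated. Also $|\partial^\alpha\nabla\phi|\lesssim\ell^{1-|\alpha|}\le|\nabla\phi|\,\ell^{-|\alpha|}$ for $|\alpha|\ge1$. With $Z=\nabla\phi/|\nabla\phi|^2$ it follows that
\[
|\partial^\alpha b|\lesssim\ell^{-|\alpha|},\qquad|\partial^\alpha Z|\lesssim\ell^{-1-|\alpha|}.
\]
An integration by parts replaces $b$ by $\pm i\omega^{-1}\operatorname{div}(bZ)$, and so gains $(\delta/\ell)^2$. After $N>m/2$ steps, \eqref{eq:sublevel} bounds the contribution of $b$ by
\[
\int_{\ell\ge\delta}(\delta/\ell)^{2N}dw\lesssim\sum_{j\ge0}2^{-2Nj}(2^j\delta)^m\lesssim\delta^m .
\]

(b) Write $w=\kappa\theta$ with $|\theta|=1$ and apply \eqref{eq:vdc} on each ray. The derivative of $\kappa^{m-1}a$ is $O(\kappa^{(n+m-5)/2})$, which is integrable because $n+m\ge4$.
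\end{proof}

\subsection{Adapted coordinates}\label{subsec:adapted}

Suppose that the projection of a Lagrangian submanifold of $T^*Y\ni(y',\xi')$ to $Y$ has corank $m$ at $q$. Choose coordinates $y'=(y'_I,y'_{II})\in\R^m\times\R^{n-1-m}$ such that $dy'_I$ vanishes on the tangent space at $q$. The vertical part of this tangent space is the annihilator of its projection. Hence $y'_{II}$ and $\eta=\xi'_I$ are coordinates on the Lagrangian near $q$. If the Lagrangian is conic, the radial vector is tangent to it, so $\xi'_{II}=0$ at $q$, and we may assume that $\eta$ points along the last axis there. We call such coordinates \emph{adapted}. They remain coordinates when the Lagrangian varies smoothly with parameters.

On the Lagrangian, $y'_I$ is a function $Y'_I$ of $y'_{II}$, $\eta$ and the parameters. The corank of the projection is that of the $m\times m$ matrix $\partial_\eta Y'_I$, which vanishes at $q$. So the corank is constant near $q$ exactly when $Y'_I$ is independent of $\eta$. Applied to the images of the fibres $T^*_yY$ under the scattering map, this shows that admissibility means
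\begin{equation}\label{eq:admissible}
\partial_\eta Y'_I=0\quad\text{for the scattering map, in adapted coordinates.}
\end{equation}
This is the condition of \cite[Definition~5.1]{JZ}, where our $Y'_I$ is written $(Y'_I,Y'_{n-1})$.

\section{The dispersive estimate on exact cones}\label{sec:cone}

In this section we prove Theorem~\ref{thm:main}(i). From now on we take $t>0$, as we may by complex conjugation, and put
\[
\omega=\frac{rr'}{2t}.
\]

\subsection{Reduction to the half-wave group}

Let $\varphi_j$ be a real orthonormal eigenbasis of $P_Y$, with eigenvalues $\nu_j^2$. Separation of variables \cite{CT} and Weber's integral \cite[\S13.31]{Watson} give
\[
|e^{itP}(z,z')|=(2t)^{-n/2}|I|,\qquad
I=\omega^{-\frac{n-2}2}\sum_je^{i\pi\nu_j/2}J_{\nu_j}(\omega)\varphi_j(y)\varphi_j(y').
\]
Recall that $\sum_{\nu_j\le R}\varphi_j(y)^2\lesssim R^{n-1}$ and $|J_\nu(\omega)|\le(\omega/2)^\nu/\Gamma(\nu+1)$. With \eqref{eq:nu0} these give $|I|\lesssim1$ for $\omega\le1$, as in \cite{Ford,JZ1,Taira}. So let $\omega\ge1$.

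\begin{lemma}\label{lem:schlafli}
Let $\chi\in C_c^\infty((-\pi/2,3\pi/2))$ equal $1$ near $[0,\pi]$. For $\nu\ge0$, $\omega\ge1$ and every $N$,
\[
e^{i\pi\nu/2}J_\nu(\omega)=\frac1{2\pi}\int\chi(\tau)e^{i(\omega\cos\tau+\nu\tau)}d\tau+O\big((\nu+\omega)^{-N}\big).
\]
\end{lemma}

\begin{proof}
By Schl\"afli's formula \cite[\S6.2]{Watson}, the left side is $(2\pi)^{-1}\int e^{i(\omega\cos\tau+\nu\tau)}d\tau$ along the polygonal path through $-\pi/2+i\infty$, $-\pi/2$, $3\pi/2$, $3\pi/2+i\infty$. Extend $\chi$ by zero to the vertical sides. At height $u$ on these sides, $\sin\tau=-\cosh u$ and the integrand has modulus $e^{-\omega\sinh u-\nu u}$.

On the support of $1-\chi$, the derivative $\nu-\omega\sin\tau$ of the phase is therefore at least $c(\nu+\omega)$, and it dominates all higher derivatives. Integrate by parts $N$ times along the path. The corners give no boundary terms, since the integrand is holomorphic near them.
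\end{proof}

Summing over $j$, we obtain
\begin{equation}\label{eq:halfwave}
I=\frac{\omega^{-\frac{n-2}2}}{2\pi}\int\chi(\tau)e^{i\omega\cos\tau}\,e^{i\tau\sqrt{P_Y}}(y,y')\,d\tau+O(1).
\end{equation}

\subsection{The estimate for the Schr\"odinger propagator}

We use the classical description of the half-wave group \cite[Theorem~29.1.1 and Proposition~25.1.5]{Hormander}. Its kernel is a Lagrangian distribution of order $-1/4$ on $\R\times Y\times Y$. The conic Lagrangian $\Lambda$ consists of the covectors $|\xi'|d\tau+\xi\cdot dy+\xi'\cdot dy'$ such that the unit speed geodesic flow at time $\tau$ takes $(y,\xi)$ to $(y',-\xi')$. Thus, modulo a smooth function, the kernel is a locally finite sum of oscillatory integrals with arbitrarily small conic supports. Each may be written with any non-degenerate phase that parametrizes $\Lambda$ locally, and with $m$ fibre variables its amplitude is a symbol of order $(n-1-m)/2$.

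\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $q\in\Lambda$ lie over $\tau_0\in[0,\pi]$. For fixed $(\tau,y)$ the points $(y',\xi')$ form a conic Lagrangian, with $y'=\exp_y(\tau\xi/|\xi|)$. Its corank $m$ at $q$ is $n-1$ if $\tau_0=0$. Otherwise it is one more than the conjugate multiplicity. Take adapted coordinates and put $S(\tau,y,y'_{II},\eta)=-Y'_I\cdot\eta$, which is homogeneous of degree one in $\eta$. The canonical one-form vanishes on $\Lambda$, so
\begin{equation}\label{eq:dS-cone}
dS=|\xi'|\,d\tau+\xi\cdot dy+\xi'_{II}\cdot dy'_{II}-Y'_I\cdot d\eta .
\end{equation}
Hence $y'_I\cdot\eta+S$ is a non-degenerate phase parametrizing $\Lambda$ near $q$.

Finitely many small charts of this kind cover $\Lambda$ over $[0,\pi]$, and we choose $\chi$ so that they cover it over $\supp\chi$. Substituting $\eta=\omega w$ in \eqref{eq:halfwave}, we find that $I$ is $O(1)$ plus a finite sum of terms
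\[
I_q=\omega^{\frac{m+1}2}\iint e^{i\omega f}a\,d\tau\,dw,\qquad f=\cos\tau+y'_I\cdot w+S(\tau,w).
\]
Here $a$ is supported where $|\tau-\tau_0|<\delta$, $|w|\ge1/\omega$ and $w$ lies in a narrow convex cone, and
\begin{equation}\label{eq:amp-cone}
|\partial_\tau^j\partial_w^\alpha a|\lesssim|w|^{\frac{n-1-m}2-|\alpha|}.
\end{equation}
We have $\partial_\tau f=\partial_\tau S-\sin\tau$, and $\partial_\tau S\sim|w|$ by \eqref{eq:dS-cone}. Integrating by parts in $\tau$, we may restrict to $|w|\sim1$ if $0<\tau_0<\pi$, and to $|w|\lesssim\delta$ if $\tau_0\in\{0,\pi\}$, with an error $O(\omega^{-\infty})$. Write $w=\kappa\theta$ with $|\theta|=1$.

\emph{Case 1: $0<\tau_0<\pi$.} Since $f$ is affine in $\kappa$, its Hessian in $(\tau,\kappa)$ has determinant $-(\partial_\tau S(\tau,\theta))^2\ne0$. Stationary phase in these two variables gives $|I_q|\lesssim\omega^{(m-1)/2}\le\omega^{\IFintz/2}$.

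\emph{Case 2: $\tau_0\in\{0,\pi\}$.} Put $\varepsilon=\cos\tau_0=\pm1$. The function $f$ is smooth in $(\tau,\kappa,\theta)$ up to $\kappa=0$, where it equals $\cos\tau$. For small $\delta$, the Morse lemma with parameters gives a coordinate $u$ in place of $\tau$ such that $f=\phi(w)-\varepsilon u^2$. By Taylor's formula the critical value is
\begin{equation}\label{eq:phi-cone}
\phi(w)=\varepsilon+y'_I\cdot w+S(\tau_0,w)+\frac\varepsilon2\big(\partial_\tau S(\tau_0,w)\big)^2+\kappa^3R(\kappa,\theta),
\end{equation}
with $R$ smooth. Integrating in $u$, we get
\[
I_q=\omega^{m/2}\int e^{i\omega\phi}A(w)\,dw .
\]
The amplitude $A$ again satisfies \eqref{eq:amp-cone}, as one sees by differentiating under the $u$-integral and applying \eqref{eq:vdc}.

The first three terms in \eqref{eq:phi-cone} are affine on rays, so $\varepsilon\phi''(w,w)\gtrsim|w|^2$ for small $\delta$. Proposition~\ref{prop:convex}(b) gives $|I_q|\lesssim\omega^{(m-1)/2}$. For $\tau_0=\pi$ this is at most $\omega^{\IFz/2}$.

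Suppose finally that $\tau_0=0$, or that $\tau_0=\pi$ and the cone is admissible. Then $Y'_I$ is independent of $\eta$ at $\tau=\tau_0$, so $S(\tau_0,w)$ is linear in $w$. Consequently $\xi'=(w,\partial_{y'_{II}}S)$ is an injective linear function of $w$, over a base point that does not depend on $w$. Thus $(\partial_\tau S)^2=|\xi'|^2$ is a positive definite quadratic form, and $\varepsilon\phi''\ge c\,\mathrm{Id}$ for small $\delta$. Proposition~\ref{prop:convex}(a) gives $|I_q|\lesssim1$. Since $\omega\le\Theta$, both assertions follow.
\end{proof}

\section{The spectral measure}\label{sec:measure}

In this section we recall the results of \cite{GHS,HW} in the form in which we use them. All kernels are symmetric, so we assume that
\[
\sigma=r'/r\le1 .
\]
Near $r=r'=\infty$, coordinates on $\Xb$ are then $(x',\sigma,y,y')$, and $x=\sigma x'$.

\subsection{Phase functions}\label{subsec:phases}

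High energies involve the geodesics of $g$, and charts centred at points $q\in\hat L$. Low energies involve the geodesics of $g_0$, and dilation invariant charts centred at points $q\in\Lbf$, which we call \emph{cone charts}. We describe both together. Reversing time changes the sign of a phase, so we take $\tau\ge0$. The critical value of a phase is the length $\tau$. The function $x\tau$ is smooth on $\hat L$ and vanishes only on $\Delta$.

\smallskip
\emph{Diagonal charts: $q\in\Delta$.} Let $U(z,z')\in\R^n$ be $\exp_{z'}^{-1}z$ in an orthonormal frame. By the Gauss lemma, $\theta\cdot U$ with $\theta\in\mathbb S^{n-1}$ parametrizes $L$. In the variables $(r/r',y)$ the metrics $x'^2g$ depend smoothly on $x'\ge0$. Hence $(x'U,z')$ are coordinates on $\Xb$ near the lifted diagonal, and the parametrization is non-degenerate up to the boundary.

\smallskip
\emph{Regular charts: $q\notin\Delta\cup\E$.} We take a phase $\Psi(z,z',w)$ with the least number $m=m(q)\le\IFint$ of fibre variables \cite[Section~4.3]{HW}. The number is the same for a cone chart, because $x'$ defines $\Lbf$ away from $\E$. The function $x\Psi$ is smooth on $\Xb\times\R^m$, and $\Psi\sim r$ on a small chart.

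\smallskip
\emph{End charts: $q\in\E$.} The first variation formula on $L$ reads
\[
d\tau=\nu\,dr+\xi\cdot dy+\nu'dr'+\xi'\cdot dy',\qquad\nu^2+x^2|\xi|^2=\nu'^2+x'^2|\xi'|^2=1,
\]
with norms given by $\mathfrak h(x)$ and $\mathfrak h(x')$, or by $\mathfrak h_0$ in a cone chart. On $\E$ we have $\nu=\nu'=1$. For fixed $(x',\sigma,y)$ the points $(y',\xi')$ form a Lagrangian. Take adapted coordinates at $q$, with $\eta=\xi'_I\in\R^m$ and $m=m(q)$, and put $w=x'\eta$. Coordinates on $\hat L$ near $q$ are $(\sigma,y,y'_{II})$ together with
\begin{equation}\label{eq:charts}
\begin{aligned}
&(s,\eta),&&s=x',&&\text{if $q$ is not on the corner},\\
&(s,v,\varrho),&&w=s(v,1),\quad\varrho=x'/s,&&\text{if $q$ is on the corner};
\end{aligned}
\end{equation}
see \cite[Section~6.3]{HW}. In the second case $s,v,\varrho$ vanish at $q$.

In both cases $\E=\{s=0\}$ and $|w|\lesssim s$. The vector fields $s\partial_{w_j}$, taken at fixed $x'$, are smooth and tangent to the boundary. Indeed they are $\partial_{\eta_j}$ in the first case, and $\partial_{v_j}$ and $s\partial_s-\varrho\partial_\varrho-v\cdot\partial_v$ in the second. So any smooth function of the chart coordinates has $w$-derivatives of order $j$ bounded by $C_js^{-j}$. We take the charts to be coordinate boxes. Then, for fixed $z,z'$, the variable $w$ ranges over a convex set $\Omega$.

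The smooth function $x\tau$ equals $1+\sigma$ where $s=0$ or $\sigma=0$. Therefore
\[
S:=\tau-r-r'-Y'_I\cdot\eta=r'sF,
\]
where $F$ is smooth in the chart, and is independent of $\varrho$ in a cone chart. By the first variation formula,
\begin{equation}\label{eq:dS}
dS=(\nu-1)\,dr+(\nu'-1)\,dr'+\xi\cdot dy+\xi'_{II}\cdot dy'_{II}-Y'_I\cdot d\eta .
\end{equation}
This gives the standard parametrization of \cite{MZ,HV,HW},
\begin{equation}\label{eq:Psi}
\Psi=r+r'+y'_I\cdot\eta+S=r+r'+r'\psi,\qquad\psi=y'_I\cdot w+sF .
\end{equation}
Again $\Psi\sim r$ on a small chart. Outside end charts we put $s=1$.

\subsection{Oscillatory integral representation}

By \cite[Theorem~3.10]{GHS} at low energy and \cite[Corollary~1.2]{HW} at high energy, the spectral measure is a Legendre distribution associated with the conic pair formed by $L$ and the Legendrian $L^\sharp$ of the phases $\pm(r+r')$. Such a distribution can be split into pieces of small support, and each piece can be written with any local parametrization \cite[Sections~4 and~6]{HW}, \cite[Section~3]{GHS}. With the phases above, the statement is the following.

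\begin{theorem}[\cite{GHS,HW}]\label{thm:measure}
Prescribe an arbitrarily small chart at each point. For $r'\le r$ and $\lambda>0$, the kernel of $dE_{\sqrt P}(\lambda)/d\lambda$ with respect to the Riemannian density is a finite sum of diagonal terms
\begin{equation}\label{eq:diag}
\lambda^{n-1}\int_{\mathbb S^{n-1}}e^{i\lambda\theta\cdot U}a\,d\theta,\qquad|(\lambda\partial_\lambda)^j\partial_\theta^\alpha a|\lesssim1,
\end{equation}
and of terms
\begin{equation}\label{eq:term}
\lambda^{n-1}\la\lambda r\ra^{-\frac{n-1}2}\la\lambda r'\ra^{\frac m2}\int_{\R^m}e^{\pm i\lambda\Psi}a\,dw,\qquad
|(\lambda\partial_\lambda)^j\partial_w^\alpha a|\lesssim s^{\frac{n-1-m}2-|\alpha|}.
\end{equation}
In \eqref{eq:term}, either $\Psi$ is the phase of a regular chart or an end chart and $a$ is supported in that chart, or $m=0$ and $\Psi=r+r'$. All bounds are uniform in $\lambda,z,z'$.
\end{theorem}

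Let us match this with the notation of the cited papers. At the corner their local expression is
\[
\lambda^{n-1}\sigma^{\frac{n-1}2}\iint e^{\pm i\lambda\Psi}\Big(\frac{x'}{\lambda s}\Big)^{\frac{n-1-m}2}s^{n-2}\,\tilde a\,dv\,ds .
\]
Here $\tilde a$ is bounded under powers of $\lambda\partial_\lambda$. It is smooth and compactly supported in $\sigma,y,y',v,s$ and in $x'/s$ at high energy, or $x'/(\lambda s)$ at low energy. Since $dw=s^{m-1}dv\,ds$, this is \eqref{eq:term}. Note that $s$ is bounded below on the support when $z,z'$ are fixed and $\lambda$ stays in a compact subset of $(0,\infty)$. At the other points of $\E$ the expression is $\lambda^{(n-1+m)/2}(rr')^{-(n-1)/2}\int e^{\pm i\lambda\Psi}\tilde a\,d\eta$, which is \eqref{eq:term} because $d\eta=s^{-m}dw$.

The terms with $\Psi=r+r'$ collect the pieces associated with $L^\sharp$ and the pieces that are supported in $\lambda r'\lesssim1$ or decay rapidly in $\lambda r'$. For the latter, the missing exponential factors are absorbed in $a$. Finally, at the faces $\mathrm{bf}_0$, $\mathrm{lb}_0$ and $\mathrm{zf}$ of \cite{GHS}, which lie over $\lambda=0$, the kernel vanishes to orders $n-1$, $\nu_0+n/2$ and $2\nu_0+1$, with no logarithm in the leading terms. By \eqref{eq:nu0} these orders are at least $n-1$, which accounts for the factor $\lambda^{n-1}$.

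\section{Analysis near the end face}\label{sec:hessian}

In this section we compute the Hessian $\psi''=\partial_w^2\psi$ of the function in \eqref{eq:Psi}. Part (c) below is needed only for the last sentence of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:hessian}
In a sufficiently small end chart with $m\ge1$, the following hold.
\begin{enumerate}
\item[(a)] If $X$ is admissible, then $\psi''$ is smooth in the chart and $\psi''\ge c\,\mathrm{Id}$.
\item[(b)] At the corner, $\psi''(w,w)\ge c|w|^2$ for $s\ge Cx'^{2/3}$. In a cone chart this holds for all $s>0$.
\item[(c)] If $\IFint=0$, then $\psi''\ge c\,\mathrm{Id}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $F=F_0+sG$ with $F_0=F|_{s=0}$, and put $\mu=r's$. In the two cases of \eqref{eq:charts}, $\mu=1$ and $\mu=\eta_m$ respectively. Then $S=S_0+x'Q$, where $S_0=\mu F_0$ does not depend on $x'$ for fixed $\eta$, and $Q=\mu^2G$. Since $\partial_w=r'\partial_\eta$, we have
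\begin{equation}\label{eq:HM}
\psi''=s^{-1}H+M,\qquad H=\mu\,\partial_\eta^2S_0,\qquad M=\partial_\eta^2Q .
\end{equation}
The matrices $H$ and $M$ are smooth in the chart, because $\mu\partial_\eta=s\partial_w$. Moreover $H=-\mu\,\partial_\eta Y'_I|_{s=0}$, so $H$ is independent of $s$ and $H(q)=0$.

Insert $r=1/(\sigma x')$ and $r'=1/x'$ in \eqref{eq:dS}. At fixed $(\sigma,y,y'_{II},\eta)$ we get the Hamilton--Jacobi equation
\[
\partial_{x'}S=\frac{\sigma|\xi|^2}{1+\nu}+\frac{|\xi'|^2}{1+\nu'} .
\]
On $\E$ it says that
\begin{equation}\label{eq:Q}
\begin{gathered}
Q=p:=\tfrac12\big(\sigma|\xi|_y^2+|\xi'|_{y'}^2\big),\\
\text{where}\quad\xi=\partial_yS_0,\qquad\xi'=(\eta,\partial_{y'_{II}}S_0),\qquad y'_I=-\partial_\eta S_0 .
\end{gathered}
\end{equation}

(a) By \eqref{eq:admissible}, $H=0$ and $S_0$ is affine in $\eta$. So in \eqref{eq:Q} the point $y'$ is independent of $\eta$, while $\xi$ and $\xi'$ are affine in $\eta$. Hence, on $\E$,
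\begin{equation}\label{eq:B}
M(e,e)=B(e,e):=\sigma|e\cdot\partial_\eta\xi|^2+|e\cdot\partial_\eta\xi'|^2\gtrsim|e|^2,
\end{equation}
since $\xi'_I=\eta$. By continuity $\psi''=M\ge c\,\mathrm{Id}$ near $q$.

(b) By \eqref{eq:Q}, $G=Q/\eta_m^2\gtrsim1$ on $\E$, and hence near $q$. The ray $w=se$, $e=(v,1)$, is parametrized by $s$, with $\varrho=x'/s$. Differentiating $sF_0+s^2G$ twice along it gives
\[
\psi''(e,e)=x'^2s^{-3}\partial_\varrho^2F_0+2G+O(s+\varrho).
\]
The first term is small for $s\ge Cx'^{2/3}$ with $C$ large, and it vanishes in a cone chart.

(c) Differentiate \eqref{eq:Q} twice in $\eta$, now for general $S_0$. The chain rule produces the matrix $B$ of \eqref{eq:B}, terms containing the factor $\partial_\eta y'_I=-H/\mu$, and terms with third derivatives of $S_0$. The last add up to $\mu W(H/\mu)$, where
\[
W=\mu^{-1}\big(p_\xi\cdot\partial_y+p_{\xi'_{II}}\cdot\partial_{y'_{II}}-p_{y'_I}\cdot\partial_\eta\big).
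\]
Since $\xi/\mu$ and $\xi'/\mu$ are smooth, $W$ is a smooth vector field on $\E$, tangent to its boundary, and $M=B+WH+O(|H|)$ on $\E$. In particular
\[
M(q)=B(q)+WH(q).
\]
Along the integral curve of $\partial_s-W$ from $q$ we therefore have $H+sM=sB(q)+O(s^2)$, which is positive definite for small $s>0$.

On $\{s>0\}$ we may use $(x',\sigma,y,y'_{II},w)$ as coordinates, and $\partial_wY'_I=-\psi''$. So the corank of $H+sM$ there is that of $d\Pi$, which is zero by hypothesis. As this set is connected, $H+sM>0$ on all of it, and letting $s\to0$ gives $H\ge0$. Thus $H$ is minimal at $q$ along the two-sided integral curve of $W$, so $WH(q)=0$ and $M(q)=B(q)>0$. By \eqref{eq:HM}, $\psi''\ge M\ge c\,\mathrm{Id}$ near $q$. Cone charts are the restriction to $\varrho=0$.
\end{proof}

\begin{remark}\label{rem:corner}
At a corner point $q$ we have $dx'=0$, $\partial_vY'_I=0$ and $\partial_sY'_I\ne0$. So the actual corank of $d\Pi$ is $m(q)$ if $\partial_\varrho Y'_I=0$, but otherwise it may be $m(q)-1$. This distinction has no effect on Theorem~\ref{thm:main}(i) and (ii). It does not arise when $H\ge0$, which covers both the case $\IFint=0$ and Theorem~\ref{thm:counter}. Indeed, on the $\varrho$-axis through $q$ we then have $|\varrho\partial_\varrho Y'_I|^2=|He|^2\le|H|\,H(e,e)=O(\varrho^3)$, because $H(e,e)=\varrho^2\partial_\varrho^2F_0$.
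\end{remark}

\section{The dispersive estimate on asymptotically conic manifolds}\label{sec:X}

In this section we prove Theorem~\ref{thm:main}(ii) and (iii) by integrating the terms of Theorem~\ref{thm:measure} against $e^{it\lambda^2}d\lambda$. To make the integrals converge, insert cutoffs in $C_c^\infty((0,\infty))$ that tend to $1$ and are uniformly bounded under powers of $\lambda\partial_\lambda$. We absorb them in the amplitudes. The bounds below are uniform in the cutoff, so they pass to the strong limit $e^{itP}$. Note that $\omega=rr'/2t\sim\Theta$ on $X$.

\subsection{The integral in the spectral parameter}

\begin{lemma}\label{lem:energy}
The contribution of a term \eqref{eq:term} to $e^{itP}(z,z')$ is
\begin{equation}\label{eq:reduced}
t^{-n/2}\Big(O(1)+\la\omega\ra^{m/2}\int e^{-i\Psi^2/4t}A(w)\,dw\Big),\qquad
|\partial_w^\alpha A|\lesssim s^{\frac{n-1-m}2-|\alpha|},
\end{equation}
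where $A$ is compactly supported in the $w$-range of the chart.
\end{lemma}

\begin{proof}
Let $b(\lambda,w)$ be $a$ times the factors in front of the integral in \eqref{eq:term}. Since $m\le n-1$ and $r'\le r$, we have $|(\lambda\partial_\lambda)^jb|\lesssim\lambda^{n-1}$. Since $\Psi\sim r$, we can fix $\beta\in C_c^\infty((0,\infty))$ such that $|2t\lambda\pm\Psi|\ge t\lambda$ on the support of $1-\beta(t\lambda/r)$. Put $b_1=\beta(t\lambda/r)b$.

Split $b-b_1$ smoothly at $\lambda\sim t^{-1/2}$. The lower part contributes $O(t^{-n/2})$ by its size. In the upper part, each integration by parts in $\lambda$ gains $(t\lambda^2)^{-1}$, so it also contributes $O(t^{-n/2})$.

On $\supp b_1$ we have $\lambda\sim r/t$ and $\lambda r'\sim\omega$, so
\[
|(\lambda\partial_\lambda)^j\partial_w^\alpha b_1|\lesssim t^{-\frac{n-1}2}\la\omega\ra^{\frac m2}s^{\frac{n-1-m}2-|\alpha|}.
\]
Completing the square gives
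\[
\int e^{it\lambda^2\pm i\lambda\Psi}b_1(\lambda,w)\,d\lambda
=e^{-i\Psi^2/4t}\int e^{itu^2}b_1\Big(u\mp\frac{\Psi}{2t},w\Big)du .
\]
Differentiate the last integral in $w$ under the integral sign. Since $|\partial_w^\alpha(\Psi/t)|\lesssim\lambda s^{-|\alpha|}$ on the support, each derivative costs at most $s^{-1}$. Now \eqref{eq:vdc} supplies the remaining factor $t^{-1/2}$.
\end{proof}

\subsection{The estimate for the Schr\"odinger propagator}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
With $\zeta=\lambda\theta$, a diagonal term \eqref{eq:diag} contributes
\[
\int_{\R^n}e^{it(|\zeta|^2+U\cdot\zeta/t)}a\,d\zeta,\qquad|\partial_\zeta^\alpha a|\lesssim|\zeta|^{-|\alpha|}.
\]
This is $O(t^{-n/2})$ by Proposition~\ref{prop:convex}(a).

For the other terms we use \eqref{eq:reduced}. The integral there is bounded, so each term is $O(t^{-n/2}\la\omega\ra^{m/2})$. We have $m\le\IFint$ in regular charts and $m\le\mX$ in end charts. This proves \eqref{eq:main} with $k=\max(\IFint,\mX)$.

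It remains to improve the bound for end charts with $m\ge1$, when $\omega\ge1$. Write $\Psi^2/4t=\omega\phi$ with $\phi=\Psi^2/(2rr')$. By \eqref{eq:Psi},
\begin{equation}\label{eq:square}
\phi''=(1+\sigma+\sigma\psi)\,\psi''+\sigma\,\nabla\psi\otimes\nabla\psi .
\end{equation}
The last matrix is non-negative, and $1+\sigma+\sigma\psi\ge1/2$ on a small chart. So $\phi$ inherits all the lower bounds of Proposition~\ref{prop:hessian}.

Suppose that $X$ is admissible. Then $\psi$, $\nabla\psi$ and $\psi''$ are smooth in $y'_I$ and the chart coordinates, so $|\partial_w^\alpha\phi''|+|\partial_w^\alpha A|\lesssim s^{-|\alpha|}\lesssim|w|^{-|\alpha|}$. By Proposition~\ref{prop:convex}(a), the integral in \eqref{eq:reduced} is $O(\omega^{-m/2})$. End charts thus contribute $O(t^{-n/2})$, which proves (ii).

For general $X$ and a chart at the corner, split $A$ by a smooth cutoff in $s/(Cx'^{2/3})$. By Propositions~\ref{prop:hessian}(b) and~\ref{prop:convex}(b), the outer part of the integral is $O(\omega^{-1/2})$. The inner part is bounded by
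\[
\int_{|w|\lesssim x'^{2/3}}|w|^{\frac{n-1-m}2}dw\lesssim x'^{\frac{n-1+m}3}.
\]
In an end chart away from the corner, $|w|\lesssim s=x'$, and the whole integral is $O(x'^{(n-1+m)/2})$, which is smaller. Hence every end chart contributes at most a constant times
\[
t^{-n/2}\big(\omega^{\frac{m-1}2}+x'^{\frac{n-1+m}3}\omega^{\frac m2}\big).
\]
Either $m\le\IF$ or $m=\IF+1$, and in both cases we obtain \eqref{eq:refined}.

Finally let $\IFint=0$. By Proposition~\ref{prop:hessian}(c), Proposition~\ref{prop:convex}(b) applies at the corner without any splitting. In the other end charts we apply \eqref{eq:vdc} in $w_1$, noting that $\partial_{w_1}A=O(1/x')$ on an interval of length $O(x')$. In both cases the integral is $O(\omega^{-1/2})$, so the last term of \eqref{eq:refined} does not appear.
\end{proof}

\appendix

\section{A counterexample in the non-admissible case}\label{app}

In this appendix we prove Theorem~\ref{thm:counter}. In \cite[proof of Proposition~7.1]{JZ}, one fibre variable is removed at every point of $\E$ by stationary phase. The non-degeneracy needed for this is taken from expansions that were derived in \cite[Section~5.2]{JZ} under the admissible condition. Without that condition, a metric can come arbitrarily close to focusing perfectly and never do so.

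Let $\mathbb B\subset\R^n$ be the open unit ball. Let $\mathcal M$ be the set of real $f\in C^\infty(\R^n)$ with $\supp f\subset\overline{\mathbb B}$ and $\|f\|_{C^1}<\epsilon$. It is an open subset of a separable Fr\'echet space, and hence a Baire space. For $f\in\mathcal M$ put $g=e^{2f}|dz|^2$ and $P=\Delta_g$.

For small $\epsilon$, the function $|z|^2$ is strictly convex along geodesics, and their directions turn through a small total angle. So $g$ is non-trapping and its geodesics are embedded. We have $\nu_0=(n-2)/2$, and the maximum principle excludes a zero eigenvalue or resonance. The lines that miss $\overline{\mathbb B}$ show that $\mX=n-1$. Theorem~\ref{thm:counter} thus follows from the next two lemmas and Baire's theorem.

\begin{lemma}
If $n\ge6$, the set of $f\in\mathcal M$ with $\IFint=n-1$ is meagre.
\end{lemma}

\begin{proof}
Along a unit speed geodesic $\gamma$, write the normal Jacobi equation in a parallel frame as $\ddot J+RJ=0$. Let $J_a$ be the matrix solution with $J_a(a)=0$ and $\dot J_a(a)=\mathrm{Id}$. Let $J_{-\infty}$ be the solution that equals $\mathrm{Id}$ before $\gamma$ meets $\overline{\mathbb B}$. The corank of $d\Pi$ at the segment $\gamma|_{[a,b]}$, for $-\infty\le a<b<\infty$, is $\dim\ker J_a(b)$.

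Segments that miss $\mathbb B$ have corank zero, and so do the points of $\Lbf\setminus(\Delta\cup\E)$. Hence $\IFint=n-1$ only if $J_a(b)=0$ for some
\[
\mathsf p=(\gamma(0),\dot\gamma(0)/|\dot\gamma(0)|,a,b),\qquad\gamma(0)\in\mathbb B,\quad a<0<b .
\]
These parameters form two manifolds, according as $a$ is finite or not, of dimension at most $2n+1$.

Fix $(f_0,\mathsf p_0)$ and Fermi coordinates $(\tau,u)$ along its geodesic. The zeros of $\det J_a$ and $\det J_b$ are isolated, so there is a time close to $0$ at which both matrices are invertible. Let $\chi\ge0$ be a bump function concentrated at that time. For a symmetric matrix $A$ of size $n-1$, let $\varphi_A=\frac12\chi(\tau)\,u\cdot Au$, cut off near $u=0$ so that it is supported in $\mathbb B$. Adding $\varphi_A$ to $f_0$ preserves $\gamma$ and its parallel frame, and changes $R$ to $R-\chi A$. By the Wronskian identity, the derivative of $J_a(b)$ in $A$ at $A=0$ is the map
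\[
A\mapsto-\int\chi\,J_b^{T}AJ_a\,d\tau,
\]
which is injective if $\chi$ is sufficiently concentrated.

Keep the family $\varphi_A$ fixed. Injectivity persists for the metrics given by $f+\varphi_A$, with $f$ in an open neighbourhood $\mathcal U$ of $f_0$, $\mathsf p$ near a compact neighbourhood $K$ of $\mathsf p_0$, and $A$ small. For each such $f$, the implicit function theorem places the solutions $(A,\mathsf p)$ of $J_a(b)=0$ in countably many smooth graphs $A=A(\mathsf p)$. The corresponding $A$ form a null set, since $n(n-1)/2>2n+1$ for $n\ge6$.

So the set of $f\in\mathcal U$ for which $J_a(b)$ vanishes somewhere on $K$ has empty interior. It is also closed in $\mathcal U$. Countably many products $\mathcal U\times K$ cover all pairs $(f,\mathsf p)$, and the lemma follows.
\end{proof}

\begin{lemma}
The set of $f\in\mathcal M$ for which \eqref{eq:main} holds with some $k<n-1$ is meagre.
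\end{lemma}

\begin{proof}
Let $\mathcal C_N$ be the set of $f$ for which \eqref{eq:main} holds with constant $N$ and $k=n-1-1/N$. By Duhamel's formula $e^{itP}$ is strongly continuous in $f$, so $\mathcal C_N$ is closed. It suffices to approximate any $f\in\mathcal M$ by elements that lie in no $\mathcal C_N$. We do so by inserting a weak perfect lens.

After a slight dilation we may assume that $\supp f\subset\mathbb B$. Choose Euclidean coordinates $z=(z_1,z_\perp)$, centred at a point of $\mathbb B$ close to its boundary, and $\delta>0$, such that the tube $\{|z_\perp|\le2\delta\}$ misses $\supp f$ and its part $Z$ with $|z_1|\le\delta$ lies in $\mathbb B$. For large $\ell$ put $z_\pm=\pm\ell e_1$ and
\[
u=(1-\chi(z_1))\big(|z-z_-|-\ell\big)+\chi(z_1)\big(\ell-|z-z_+|\big),
\]
where $\chi$ is smooth, $\chi=0$ for $z_1\le-\delta/2$ and $\chi=1$ for $z_1\ge\delta/2$. Let $\tilde\chi(z_\perp)$ equal $1$ for $|z_\perp|\le\delta$ and be supported in $|z_\perp|<2\delta$. Define $f_\ell=\tilde\chi\log|\nabla u|$ on $Z$, and $f_\ell=f$ elsewhere. This is smooth, as $|\nabla u|=1$ near the two ends of $Z$. Since $u\to z_1$ in $C^\infty(Z)$, we have $f_\ell\to f$ as $\ell\to\infty$.

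Fix a large $\ell$ and use the metric given by $f_\ell$. Then $|du|_g=1$ for $|z_\perp|<\delta$ and $|z_1|<\ell$, so the gradient curves of $u$ there are geodesics. They leave $z_-$ radially and arrive radially at $z_+$, and the axis is one of them. Thus every geodesic from $z_-$ with direction near $e_1$ reaches $z_+$ after length $2\ell$.

Let $a\ge0$ be a smooth function with small support around $\ell e_1$ and $a(\ell e_1)>0$, and put
\[
u_h(z)=h^{-n}\int e^{i(z-z_-)\cdot\xi/h}a(\xi)\,d\xi,\qquad0<h\le1 .
\]
Then $\|\la z\ra^nu_h\|_{L^1}\lesssim1$, so \eqref{eq:main} would give
\begin{equation}\label{eq:upper}
|e^{-ihP}u_h(z_+)|\lesssim h^{-(n+k)/2}.
\end{equation}

On the other hand, $e^{-ihP}=e^{-i(h^2P)/h}$ carries a compactly microlocalized semiclassical Lagrangian state to one of the same order. The Lagrangian and the principal symbol are transported by the time one flow of $|\xi|_g^2$, the latter up to a Maslov factor \cite{MF}. This flow maps a neighbourhood of $\ell e_1$ in $T^*_{z_-}\R^n$ onto an open subset of
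\[
\big\{\big(z_++2(|\xi|-\ell)\xi/|\xi|,\ \xi\big)\big\}.
\]
Hence, up to a factor of modulus one and an error $O(h^\infty)$, near $z_+$ we have
\[
e^{-ihP}u_h(z)=h^{-n}\int e^{i((z-z_+)\cdot\xi-(|\xi|-\ell)^2)/h}\big(b(\xi)+O(h)\big)\,d\xi,
\]
with a compactly supported amplitude, $b\ge0$ and $b(\ell e_1)>0$. At $z=z_+$, stationary phase in $|\xi|$ shows that the modulus is comparable to $h^{-n+1/2}$. This contradicts \eqref{eq:upper} for every $k<n-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABZ} T. Alazard, N. Burq and C. Zuily, \emph{A stationary phase type estimate}, Proc. Amer. Math. Soc. 145 (2017), 2871--2880.

\bibitem{CT} J. Cheeger and M. Taylor, \emph{On the diffraction of waves by conical singularities. I}, Comm. Pure Appl. Math. 35 (1982), 275--331.

\bibitem{FFFP} L. Fanelli, V. Felli, M. A. Fontelos and A. Primo, \emph{Time decay of scaling critical electromagnetic Schr\"odinger flows}, Comm. Math. Phys. 324 (2013), 1033--1067.

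\bibitem{Ford} G. A. Ford, \emph{The fundamental solution and Strichartz estimates for the Schr\"odinger equation on flat Euclidean cones}, Comm. Math. Phys. 299 (2010), 447--467.

\bibitem{GHS} C. Guillarmou, A. Hassell and A. Sikora, \emph{Resolvent at low energy III: the spectral measure}, Trans. Amer. Math. Soc. 365 (2013), 6103--6148.

\bibitem{HV} A. Hassell and A. Vasy, \emph{The spectral projections and the resolvent for scattering metrics}, J. Anal. Math. 79 (1999), 241--298.

\bibitem{HW05} A. Hassell and J. Wunsch, \emph{The Schr\"odinger propagator for scattering metrics}, Ann. of Math. 162 (2005), 487--523.

\bibitem{HW} A. Hassell and J. Wunsch, \emph{The semiclassical resolvent and the propagator for non-trapping scattering metrics}, Adv. Math. 217 (2008), 586--682.

\bibitem{HZ} A. Hassell and J. Zhang, \emph{Global-in-time Strichartz estimates on nontrapping, asymptotically conic manifolds}, Anal. PDE 9 (2016), 151--192.

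\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators IV}, Springer, 1985.

\bibitem{JZ1} Q. Jia and J. Zhang, \emph{Pointwise dispersive estimates for Schr\"odinger and wave equations on conical singular spaces}, arXiv:2411.16029.

\bibitem{JZ} Q. Jia and J. Zhang, \emph{The effect of geometric focusing on dispersive estimates for Schr\"odinger and wave equations}, arXiv:2606.09280.

\bibitem{JSB} M. S. Joshi and A. S\'a Barreto, \emph{Recovering asymptotics of metrics from fixed energy scattering data}, Invent. Math. 137 (1999), 127--143.

\bibitem{KT} W. Klingenberg and F. Takens, \emph{Generic properties of geodesic flows}, Math. Ann. 197 (1972), 323--334.

\bibitem{MF} V. P. Maslov and M. V. Fedoriuk, \emph{Semi-Classical Approximation in Quantum Mechanics}, Reidel, 1981.

\bibitem{MZ} R. Melrose and M. Zworski, \emph{Scattering metrics and geodesic flow at infinity}, Invent. Math. 124 (1996), 389--436.

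\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{Taira} K. Taira, \emph{Dispersive estimates and optimality for Schr\"odinger equations on product cones}, arXiv:2503.21527.

\bibitem{Watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
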